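\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\D{{\mathbb D}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\parindent 0pt
\parskip 4pt

\title{\textbf{Extremal laws for the Riesz transform and integration by parts formulas}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
Let a random vector $F$ in $\R^d$ satisfy an integration by parts formula with weight $H$. For every law of $|H|$ we find the largest possible value of each moment of the Riesz kernel at $F$ and of the supremum of the density of $F$, and we identify the extremal laws. This is the exact form of the estimates of Bally and Caramellino. It yields necessary and sufficient integrability conditions on $|H|$, and the best constant at the endpoint $L^{d,1}$. When the law of the vector $H$ is prescribed, we compute the largest density up to a dimensional factor. This characterizes the weights which force the density to be bounded.

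\section{Introduction}

This paper concerns the estimates behind the representation of densities due to Malliavin and Thalmaier \cite{MT}. Let $F$ be a random vector in $\R^d$, $d\ge2$. An integrable random vector $H$ is a \emph{weight} for $F$ if
\[
IP(F,H)\qquad \E(\nabla f(F))=-\E(f(F)H),\qquad f\in C_c^\infty(\R^d).
\]
Let $\omega_d$ be the volume of the unit ball, $a_d=d\omega_d$, and let $Q_d$ be the fundamental solution of the Laplacian. The representation reads
\[
p_F(x)=-\E\langle\nabla Q_d(F-x),H\rangle,\qquad \nabla Q_d(x)=\frac{x}{a_d|x|^d}.
\]
To use it one needs moments of the singular kernel. The main theorem of Bally and Caramellino \cite[Theorem 5]{BC} supplies them when $H\in L^p$ with $p>d$: for $k=(d-1)p/(p-d)$,
\begin{equation}\label{old}
\sup_a\|\nabla Q_d(F-a)\|_{\frac p{p-1}}\le C_{d,p}(1+\|H\|_p)^{k},\quad
\|p_F\|_\infty\le C_{d,p}(1+\|H\|_p)^{k+1}.
\end{equation}
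An earlier bound on $p_F$ is due to Shigekawa \cite{Sh}, and fractional versions are studied by Zhang \cite{Z}. Within the scale of $L^p$ norms, classical inequalities for the roots of $p_F$ already improve (\ref{old}). Hardy's inequality gives the exponent $d-1$ in the first bound. The Gagliardo--Nirenberg inequality gives the exponent $d$ in the second, and its best constant was determined by Liu and Wang \cite{LW}.

We solve the extremal problem of which all these bounds are special cases: \emph{given the law of $|H|$, how large can the left hand sides of (\ref{old}) be?} Let $B>0$ be any integrable random variable. We construct two radial random vectors $F_+$ and $F_-$ whose weights have length distributed as $B$. That length decreases with the radius for $F_+$ and increases for $F_-$. Our main result, Theorem \ref{main}, says that if $|H|$ is distributed as $B$, then for every $a\in\R^d$ and every nondecreasing $\Phi$,
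\[
\E\,\Phi\Big(\frac1{|F-a|}\Big)\le
\begin{cases}\E\,\Phi(1/|F_+|)&\text{if $\Phi$ is convex,}\\
\E\,\Phi(1/|F_-|)&\text{if $\Phi$ is concave,}\end{cases}
\qquad \|p_F\|_\infty\le\|p_{F_+}\|_\infty .
\]
So one law maximizes both quantities in (\ref{old}), for all $p$ at once, and the two models together cover every power of $|F-a|$. The law of $F_+$ also maximizes the $L^q$ norms, $q\ge1$, of the Malliavin--Thalmaier estimator.

The models are easy to estimate (Theorem \ref{size}). For $p>d$, the maximum of the first quantity in (\ref{old}) is finite if and only if $B\in L^\gamma$, where $\gamma=(d-1)p/(p-1)<d$. The maximum of the second is finite if and only if $B$ is in the Lorentz space $L^{d,1}$. At this endpoint we obtain
\begin{equation}\label{endpoint}
\|p_F\|_\infty\le\frac1{d!\,\omega_d}\Big(\int_0^\infty\P(|H|>\lambda)^{1/d}d\lambda\Big)^d,
\end{equation}
with equality for the densities $ce^{-\kappa|x|}$ and their logarithmic gradients.

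Passing from $H$ to $|H|$ loses information when the weight behaves differently in different directions. We therefore also prescribe the law of the vector $H$, with no symmetry assumption. Theorem \ref{vector} shows that the largest possible $\|p_F\|_\infty$ is then comparable to $\Gamma(H)^d$, with constants depending only on $d$. The functional $\Gamma$, defined in (\ref{gamma}), involves only determinants and the upper tails of the variables $\langle H,w\rangle$. For this second problem we do not find the exact value, and we treat only the density.

Theorem \ref{main} is in the spirit of Talenti's comparison theorem \cite{Tal} and of the work of Alvino, Lions and Trombetti \cite{ALT} on prescribed rearrangements. There the distribution of the data is taken under Lebesgue measure, whereas here it is taken under the unknown law. The law of $F_-$ is the radial case of the moment measure construction of Cordero-Erausquin and Klartag \cite{CK}. A convex order constraint on the logarithmic derivative also appears in Ercan \cite{Er}, who minimizes the length of the support in dimension one. The role of $L^{d,1}$ for ordinary gradients goes back to Stein \cite{St}; for anisotropic Sobolev embeddings see Tartar \cite{Tar} and Cianchi \cite{Ci}. The proof of Theorem \ref{vector} uses a variant of the zonoid regions of Koshevoy and Mosler \cite{KM}, and adapts to convex bodies the discretizing sequences of interpolation theory \cite{BK}.

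Section \ref{measures} contains the results for measures. Section \ref{variables} restates them for random variables, and Section \ref{wiener} specializes to Malliavin weights.

\section{Measures with a prescribed weight and Riesz transform}\label{measures}

\subsection{Definitions and notation}

Let $\cS$ be the set of probability measures $\mu$ on $\R^d$ for which there is $\beta_\mu\in L^1(\mu;\R^d)$ such that
\begin{equation}\label{ip}
\int\nabla f\,d\mu=-\int f\beta_\mu\,d\mu,\qquad f\in C_c^\infty(\R^d).
\end{equation}
In the notation of \cite{BC}, $1\in W^{1,1}_\mu$ and $\beta_\mu=\partial^\mu1$. By \cite[Theorem 1]{BC}, such a measure has a density, given almost everywhere by
\begin{equation}\label{rep}
p_\mu(x)=-\int\langle\nabla Q_d(y-x),\beta_\mu(y)\rangle\,\mu(dy).
\end{equation}
Thus $\cS$ consists of the probability densities in $W^{1,1}(\R^d)$, and $\beta_\mu=\nabla p_\mu/p_\mu$. By approximation, (\ref{ip}) holds for $f\in C_b^1$. In particular $\beta_\mu$ is centered.

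For a random variable $X\ge0$, let $X^*$ be its nonincreasing rearrangement on $(0,1)$, and put
\[
\|X\|_{d,1}=\int_0^\infty\P(X>\lambda)^{1/d}d\lambda=\frac1d\int_0^1X^*(t)\,t^{\frac1d-1}dt .
\]
The norm of a random vector is that of its Euclidean length, and $\beta_\mu$ is always regarded as a random vector under $\mu$. We write $X\preceq Y$ if $\E\Phi(X)\le\E\Phi(Y)$ for all nondecreasing convex $\Phi$. This is equivalent to $\int_0^tX^*\le\int_0^tY^*$ for all $t\in(0,1)$. We refer to \cite{BS} for rearrangements.

For a compact convex set $K$ we denote by $|K|$ its volume, by $h_K(w)=\max_{z\in K}\langle z,w\rangle$ its support function, and by $K^\circ=\{h_K\le1\}$ its polar. A \emph{body} is such a set with nonempty interior, and \emph{symmetric} means $K=-K$. We use two facts about symmetric bodies \cite{Sch}. John's theorem gives a centered ellipsoid $\mathcal E$ with $\mathcal E\subset K\subset\sqrt d\,\mathcal E$, and the Blaschke--Santal\'o inequality states that $|K||K^\circ|\le\omega_d^2$. Finally we set
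\[
J(u)=d\int_0^ue^{-v}v^{d-1}dv,\qquad\text{so that}\quad J(u)\le u^d,\quad J(\infty)=d!.
\]

\subsection{The two model measures}

\begin{lemma}\label{radial}
Let $\mu\in\cS$, $m(r)=\mu(|x|\le r)$ and $\theta(x)=-\langle\beta_\mu(x),x/|x|\rangle$. Then
\begin{equation}\label{mean}
(d-1)\int\frac{d\mu}{|x|}=\int\theta\,d\mu .
\end{equation}
Moreover $m\in C^1(0,\infty)$ and
\begin{equation}\label{ode}
m'(r)=\int_{|x|\le r}\Big(\frac{d-1}{|x|}-\theta\Big)d\mu
=\int_{|x|>r}\Big(\theta-\frac{d-1}{|x|}\Big)d\mu .
\end{equation}
\end{lemma}

\textbf{Proof.} Let $R_\eps=(|x|^2+\eps^2)^{1/2}$. The field $x/R_\eps$ has divergence $(d-1)/R_\eps+\eps^2/R_\eps^3$, which lies between $(d-1)/R_\eps$ and $d/R_\eps$. So (\ref{ip}) and monotone convergence give $1/|x|\in L^1(\mu)$. Let $\psi\in C^1$ with $\psi'\in C_c(0,\infty)$. Applying (\ref{ip}) to $\psi(|x|)x/R_\eps$ and using dominated convergence, we get
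\[
\int\Big[\psi'(|x|)+\psi(|x|)\Big(\frac{d-1}{|x|}-\theta\Big)\Big]d\mu=0 .
\]
The choice $\psi=1$ gives (\ref{mean}), so the two integrals in (\ref{ode}) agree. The choice $\psi(s)=\int_s^\infty\varphi$, with $\varphi\in C_c(0,\infty)$, shows by Fubini's theorem that the first of them is a density for the law of $|x|$. It is continuous in $r$ because $\mu$ does not charge spheres. $\square$

\begin{lemma}\label{model}
Let $b:(0,1)\to[0,\infty)$ be monotone and integrable, with $\int_t^1b>0$ for all $t<1$. There is $\nu\in\cS$, with a radial nonincreasing density $\rho(|x|)$, such that $\nu$-almost everywhere
\[
\beta_\nu(x)=-b(m(|x|))\frac x{|x|},\qquad\text{where } m(r)=\nu(|x|\le r).
\]
\end{lemma}

\textbf{Proof.} For $t\in[0,1]$ put $b_n(t)=\frac1n+\inf_{0<s<1}(b(s)+n|t-s|)$, and extend $b_n$ to $\R$ by constants. These functions are Lipschitz and monotone in the same direction as $b$. They satisfy $\frac1n\le b_n\le b+\frac1n$ on $(0,1)$ and converge to $b$ in $L^1(0,1)$. For $c>0$ solve
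\[
\rho_n'=-b_n(m_n)\rho_n,\qquad m_n'=a_dr^{d-1}\rho_n,\qquad\rho_n(0)=c,\quad m_n(0)=0 .
\]
Since $ce^{-r\sup b_n}\le\rho_n(r)\le ce^{-r/n}$, the mass $m_n(\infty)$ is continuous in $c$ and takes all positive values. Choose $c$ so that it equals $1$. By (\ref{ode}),
\begin{equation}\label{approx}
m_n'(r)=\int_{m_n(r)}^1b_n(t)\,dt-(d-1)\int_r^\infty\frac{dm_n(s)}s .
\end{equation}
Hence $0\le m_n'\le1+\int b$, and a subsequence converges locally uniformly to a Lipschitz function $m$ with $m(0)=0$.

As $\rho_n$ decreases, $m_n'(r)\le d\,m_n(r)/r$. The last term in (\ref{approx}) has size at most $(d-1)(1-m_n(r))/r$. Therefore $\int_{m_n(r)}^1b_n\le d/r$. In the limit $\int_{m(r)}^1b\le d/r$, which forces $m(\infty)=1$.

The right hand side of (\ref{approx}) now converges pointwise and boundedly. So $m\in C^1(0,\infty)$, the $\rho_n$ converge pointwise on $(0,\infty)$ to $\rho=m'/(a_dr^{d-1})$, and
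\[
m'(r)=\int_r^\infty\Big(b(m(s))-\frac{d-1}s\Big)m'(s)\,ds .
\]
Here the integrand is understood to vanish where $m'=0$. Thus $\rho$ is locally absolutely continuous and $\rho'=-b(m)\rho$. The gradient of $\rho(|x|)$ has $L^1$ norm $\int b$. A point is removable for $W^{1,1}$ when $d\ge2$, so $\rho(|x|)\in W^{1,1}(\R^d)$. $\square$

Fix an integrable random variable $B>0$. We denote by $\nu_+$ the measure constructed for $b(t)=B^*(t)$, and by $\nu_-$ the one constructed for $b(t)=B^*(1-t)$. Since $m(|x|)$ is uniformly distributed, both $|\beta_{\nu_+}|$ and $|\beta_{\nu_-}|$ have the law of $B$. In particular both measures belong to
\[
\cS(B)=\{\mu\in\cS:\ |\beta_\mu|\preceq B\}.
\]

\subsection{Exact estimate of the Riesz transform}

\begin{theorem}\label{main}
Let $\mu\in\cS(B)$, $a\in\R^d$, and let $\Phi:(0,\infty)\to\R$ be nondecreasing.

\textbf{A.} If $\Phi$ is convex, then
$\displaystyle\int\Phi\Big(\frac1{|x-a|}\Big)d\mu\le\int\Phi\Big(\frac1{|x|}\Big)d\nu_+$.

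\textbf{B.} If $\Phi$ is concave, then
$\displaystyle\int\Phi\Big(\frac1{|x-a|}\Big)d\mu\le\int\Phi\Big(\frac1{|x|}\Big)d\nu_-$.

\textbf{C.} One has $\|p_\mu\|_\infty\le\|p_{\nu_+}\|_\infty$.

If $\Phi$ is strictly convex in \textbf{A}, or strictly concave in \textbf{B}, and the two sides are finite and equal, then $\mu$ is the translate by $a$ of the model measure.
\end{theorem}

\textbf{Proof.} We may take $a=0$. We use the notation of Lemma \ref{radial}, with a subscript $\pm$ for objects attached to $\nu_\pm$. Put $I(t)=\int_0^tB^*$. The hypothesis gives $\int_A\theta\,d\mu\le I(\mu(A))$ for every Borel set $A$. For $\nu_+$ this is an equality on centered balls, and for $\nu_-$ it is an equality on their complements. By (\ref{mean}),
\begin{equation}\label{ends}
\int\frac{d\mu}{|x|}\le\frac{\E B}{d-1}=\int\frac{d\nu_\pm}{|x|}.
\end{equation}

\textbf{A.} Let $G(r)=\int(\frac1{|x|}-\frac1r)_+d\mu$. Then $G'(r)=m(r)/r^2$, and the first identity in (\ref{ode}) gives
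\begin{equation}\label{super}
m'\ge(d-1)\Big(G+\frac mr\Big)-I(m),
\end{equation}
with equality for $\nu_+$. We claim that $G\le G_+$. The difference $G-G_+$ tends to $0$ at the origin, and by (\ref{ends}) its limit at infinity is nonpositive. If the claim fails, the difference has a positive maximum at some $r_0\in(0,\infty)$. Its derivative vanishes there, so $m(r_0)=m_+(r_0)$. Then (\ref{super}) yields
\[
(m-m_+)'(r_0)\ge(d-1)(G-G_+)(r_0)>0 .
\]
So $m>m_+$ just to the right of $r_0$, and $G-G_+$ strictly increases there. This contradiction proves the claim. The assertion follows from the claim and (\ref{ends}), because $\Phi(s)=\Phi(0+)+\int_{[0,\infty)}(s-\lambda)_+\,\sigma(d\lambda)$ for a positive measure $\sigma$.

\textbf{B.} Let $L(r)=\int\min(\frac1{|x|},\frac1r)\,d\mu$. Then $L'(r)=-m(r)/r^2$, and the second identity in (\ref{ode}) gives
\[
m'\le I(1-m)-(d-1)\Big(L-\frac mr\Big),
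\]
with equality for $\nu_-$. The function $L-L_-$ vanishes at infinity and has a nonpositive limit at the origin. At a positive maximum we would have $m=m_-$ and $(m-m_-)'<0$, so the function would strictly increase to the right. Hence $L\le L_-$. We conclude from (\ref{ends}) and the representation
\[
\Phi(s)=\Phi(1)+c(s-1)+\int_{(0,\infty)}(s\wedge\lambda-1\wedge\lambda)\,\sigma(d\lambda),\qquad c\ge0,\quad\sigma\ge0 .
\]

\textbf{C.} If the origin is a Lebesgue point of $p_\mu$, then $(d-1)r^{1-d}G(r)\to\omega_dp_\mu(0)$ as $r\to0$. On the other hand $(d-1)r^{1-d}G_+(r)\le\omega_d\|p_{\nu_+}\|_\infty$. So the bound holds at this point and, by translation, at every Lebesgue point.

In the equality case $\sigma$ has full support, so $G=G_+$ or $L=L_-$ everywhere. Thus $m=m_\pm$, and (\ref{mean}) gives $\int\theta\,d\mu=\E B\ge\int|\beta_\mu|\,d\mu$. Hence $\nabla p_\mu(x)$ is parallel to $x$ almost everywhere. So $p_\mu$ is radial, and it is determined by $m$. $\square$

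\begin{remark}\label{atom}
The assumption $B>0$ is only a convenience. Suppose that $B\ge0$ and $\tau=\P(B>0)\in(0,1)$. Part \textbf{B} is unchanged. Parts \textbf{A} (with $\Phi(0+)=0$) and \textbf{C} hold, by the same proof, with $\nu_+$ replaced by $\tau\widetilde\nu_+$, where $\widetilde\nu_+$ is the model for the law of $B$ given $B>0$. They remain optimal. Indeed, complete $(1-\eps)\tau\widetilde\nu_+$ to a probability measure by adding a multiple of $e^{-\eps|x|\E B}dx$. By Jensen's inequality the result is in $\cS(B)$.
\end{remark}

\subsection{Integrability thresholds and continuity of the density}

\begin{theorem}\label{size}
\textbf{A.} For $1\le\gamma<d$,
\[
\frac{\E B^\gamma}{(d-1)^\gamma}\le\max_{\mu\in\cS(B),\,a\in\R^d}\int\frac{\mu(dx)}{|x-a|^\gamma}\le\frac{\E B^\gamma}{(d-\gamma)^\gamma}.
\]
\textbf{B.} One has
\[
\frac{\|B\|_{d,1}^d}{d^d\,\omega_d}\le\max_{\mu\in\cS(B)}\|p_\mu\|_\infty\le\frac{\|B\|_{d,1}^d}{d!\,\omega_d},
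\]
with equality on the right when $B$ is constant. In both parts infinite values are allowed.

\textbf{C.} If $\mu\in\cS$ and $\|\beta_\mu\|_{d,1}<\infty$, then $\|p_\mu\|_\infty\le\|\beta_\mu\|_{d,1}^d/(d!\,\omega_d)$. Moreover the integral (\ref{rep}) converges absolutely for every $x$ and defines a continuous function.
\end{theorem}

\textbf{Proof.} By Theorem \ref{main}, both maxima are attained at $\nu_+$, with $a=0$. Let $\rho$ and $m$ be its profile and its radial distribution function.

\textbf{A.} Since $m'\ge0$, (\ref{ode}) gives $\int_0^{m(r)}B^*\le(d-1)\int_{|x|\le r}|x|^{-1}d\nu_+$. This says that $B\preceq(d-1)/|x|$ under $\nu_+$, and the lower bound follows.

The upper bound is Hardy's inequality, with its usual proof. The field $xR_\eps^{-\gamma}$ has divergence at least $(d-\gamma)R_\eps^{-\gamma}$. By (\ref{ip}) and H\"older's inequality, the finite number $Y=\int R_\eps^{-\gamma}d\nu_+$ satisfies $(d-\gamma)Y\le\|B\|_\gamma Y^{1-1/\gamma}$. Now let $\eps\to0$.

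\textbf{B.} Let $\bar\rho(r)=m(r)/(\omega_dr^d)=d\int_0^1\rho(sr)s^{d-1}ds$ and $b=B^*$. Since $b(m)m'=-a_dr^{d-1}\rho'$, the substitution $t=m(r)$ gives
\begin{equation}\label{lorentz}
\frac1d\int_0^1b(t)\,t^{\frac1d-1}dt=\omega_d^{1/d}\int_0^\infty(-\rho')\,\bar\rho^{\,\frac1d-1}dr .
\end{equation}
As $\bar\rho\ge\rho$, the right hand side is at most $d(\omega_d\rho(0+))^{1/d}$. This is the lower bound.

For the upper bound we use the approximations $b_n,\rho_n$ from Lemma \ref{model}, for which (\ref{lorentz}) also holds. Write $\rho_n=ce^{-U}$ with $c=\rho_n(0)$. The derivative $U'=b_n(m_n)\ge1/n$ is nonincreasing, so $U$ is a concave bijection of $[0,\infty)$. Thus $U(sr)\ge sU(r)$ for $s\in[0,1]$, which gives $\bar\rho_n\le c\,U^{-d}J(U)$. Inserting this in (\ref{lorentz}),
\[
\|B\|_{d,1}+\frac1n\ge(c\,\omega_d)^{1/d}\int_0^\infty e^{-u}u^{d-1}J(u)^{\frac1d-1}du=(c\,\omega_d\,d!)^{1/d}.
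\]
The bound follows because $\rho_n\le c$ and $\rho_n\to\rho$ along a subsequence. If $B$ is a constant $\kappa$, then $\rho(r)=\kappa^de^{-\kappa r}/(d!\,\omega_d)$, and equality holds.

\textbf{C.} For the bound, apply \textbf{B} with $B=|\beta_\mu|+\eps$ and let $\eps\to0$. Put $A=\omega_d\|p_\mu\|_\infty$, so that balls of radius $r$ have measure at most $Ar^d$. The Hardy--Littlewood rearrangement inequality gives
\[
\int_{|y-x|<\delta}\frac{|\beta_\mu(y)|}{|y-x|^{d-1}}\,\mu(dy)\le\int_0^{1\wedge A\delta^d}\Big(\frac At\Big)^{1-\frac1d}|\beta_\mu|^*(t)\,dt .
\]
This tends to $0$ with $\delta$, uniformly in $x$. Hence (\ref{rep}) is the uniform limit of the continuous functions obtained by smoothly cutting off the kernel near its pole. $\square$

In particular, let $p>d$ and $\gamma=(d-1)p/(p-1)$. The first estimate in (\ref{old}) takes the exact form
\[
\sup_a\|\nabla Q_d(\cdot-a)\|_{L^{p/(p-1)}(\mu)}\le\|\nabla Q_d\|_{L^{p/(p-1)}(\nu_+)},\qquad\mu\in\cS(B),
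\]
and the right hand side lies between $a_d^{-1}\big(\frac1{d-1}\|B\|_\gamma\big)^{d-1}$ and $a_d^{-1}\big(\frac{p-1}{p-d}\|B\|_\gamma\big)^{d-1}$.

\subsection{Estimate of the density for a vector weight}

Let $H$ be an integrable centered random vector whose law is not carried by a hyperplane. Let $\cV(H)$ be the set of $\mu\in\cS$ such that $\int\Phi(\beta_\mu)\,d\mu\le\E\Phi(H)$ for every convex $\Phi:\R^d\to\R$. We want to compute
\[
M(H)=\sup_{\mu\in\cV(H)}\|p_\mu\|_\infty .
\]
For $t>0$ and $w\in\R^d$, put
\[
N_t(w)=\frac1t\int_0^{t\wedge1}\big(\langle H,w\rangle_+\big)^*(s)\,ds .
\]
This is nonincreasing in $t$, and positive for $w\ne0$. Also $tN_t$ is the support function of the body
\[
Z_t=\{\E(Hg):\ 0\le g\le1,\ \E g\le t\}.
\]
For a finite sequence $w_1,\dots,w_n$ of vectors, let $\Delta_i$ be the largest absolute value of a determinant formed with $d$ of the vectors $w_1,\dots,w_i$, with $\Delta_i=0$ for $i<d$. Define
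\begin{equation}\label{gamma}
\Gamma_\eps(H)=\inf\sum_{i=1}^nN_{\Delta_i\vee\eps}(w_i),\qquad\Gamma(H)=\sup_{\eps>0}\Gamma_\eps(H),
\end{equation}
where the infimum runs over all finite sequences with $\Delta_n\ge1$.

\begin{theorem}\label{vector}
There is $c_d>0$, depending only on $d$, such that
\[
c_d\,\Gamma(H)^d\le M(H)\le2\cdot4^d\,\Gamma(H)^d .
\]
\end{theorem}

The lower bound rests on three lemmas. The symmetric bodies $W_t=Z_t\cap(-Z_t)$ satisfy $W_s\subset W_t\subset(t/s)W_s$ for $s\le t$, and they shrink to $\{0\}$ as $t\to0$. Set $r_0=1$, let $r_{k+1}$ be the largest $r$ such that $4W_r\subset W_{r_k}$, and put $S_k=W_{r_k}/r_k$. Then $r_{k+1}\le r_k/4$ and, with $\eta=1/8$,
\begin{equation}\label{jump}
S_k\subset S_{k+1},\qquad S_{k+1}\not\subset\eta\,\frac{r_k}{r_{k+1}}\,S_k .
\end{equation}
Indeed, if the second relation failed we would have $4W_{2r_{k+1}}\subset8W_{r_{k+1}}\subset W_{r_k}$, against the maximality of $r_{k+1}$.

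\begin{lemma}\label{pieces}
If $\Phi\ge0$ is convex and $\Phi(0)=0$, then $\sum_kr_k\max_{S_k/2}\Phi\le2\,\E\Phi(H)$.
\end{lemma}

\textbf{Proof.} Fix $n$ and points $z_k\in S_k/2$, $0\le k\le n$. By descending induction we construct random variables $g_k^\pm\ge0$ such that
\[
\sum_k(g_k^++g_k^-)\le1,\qquad\E g_k^\pm\le\frac{r_k}2,\qquad\E(Hg_k^\pm)=\pm\frac{r_k}2z_k .
\]
Suppose this is done for the indices $j>k$, and let $T=\sum_{j>k}(g_j^++g_j^-)$. Then $\E(HT)=0$ and $\E T\le2r_{k+1}$. So for every $0\le g\le1$,
\[
\E(HTg)=-\E(HT(1-g))\in W_{2r_{k+1}}\subset\tfrac12W_{r_k}.
\]
Let $Z'=\{\E(H(1-T)g):0\le g\le1,\ \E g\le r_k\}$, a compact convex set. We have shown that $W_{r_k}\subset Z'+\frac12W_{r_k}$. Comparing support functions gives $\frac12W_{r_k}\subset Z'$. Choose $g^\pm$ representing the points $\pm r_kz_k$ of $Z'$, and set $g_k^\pm=(1-T)g^\pm/2$. This completes the construction.

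Since $\Phi(0)=0$, Jensen's inequality gives $r_k\Phi(z_k)\le2\,\E(\Phi(H)g_k^+)$. Now sum over $k$. $\square$

\begin{lemma}\label{peak}
Let $K_0,\dots,K_n$ be symmetric compact convex sets, not all of volume zero, with $K_0+\dots+K_k\subset S_k/2$ for each $k$. Then
\[
\sum_k(r_k|K_k|)^{1/d}\le C_d\,M(H)^{1/d}.
\]
\end{lemma}

\textbf{Proof.} All indices below run over those $k$ for which $|K_k|>0$. Put
\[
v_k=\frac1{8d}\Big(\frac{r_k}{|K_k^\circ|}\Big)^{1/d},\quad u_k=\sum_{j\le k}v_j,\quad u=\sum_jv_j,\quad\ell_k=d\log\frac{u_k}{u_k-v_k},
\]
so that $\ell_k=\infty$ for the first index. The function
\[
\rho=u^d\exp\Big(-\sum_k\min(h_{K_k},\ell_k)\Big)
\]
is continuous and belongs to $W^{1,1}$. Let $A_k$ be the set of points at which $k$ is the largest index with $h_{K_k}<\ell_k$. These sets partition $\R^d$. Almost everywhere on $A_k$,
\[
\rho\le u_k^d\,e^{-h_{K_k}},\qquad\nabla\rho/\rho\in\sum_{j\le k}K_j\subset S_k/2 .
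\]
Since $J(\ell)^{1/d}\le\min(\ell,d)\le2d(1-e^{-\ell/d})$, we get
\[
\int_{A_k}\rho\le u_k^d\,|K_k^\circ|\,J(\ell_k)\le(2dv_k)^d|K_k^\circ|\le r_k/4 .
\]
Thus $\alpha=\int\rho\le1/3$. For $\Phi$ as in Lemma \ref{pieces} we also get $\int\Phi(\nabla\rho/\rho)\rho\le\frac12\E\Phi(H)$.

The function $\widetilde\rho(x)=(1-\alpha)\alpha^{d-1}\rho(\alpha x)$ has mass $1-\alpha$. It satisfies the same inequality, because $\Phi(\alpha z)\le\alpha\Phi(z)$. The map $(s,z)\mapsto s\Phi(z/s)$ is subadditive, so $\mu=(\rho+\widetilde\rho)\,dx$ satisfies $\int\Phi(\beta_\mu)\,d\mu\le\E\Phi(H)$. As $\beta_\mu$ and $H$ are centered, this extends to every convex $\Phi$ by subtracting a supporting affine function at $0$. Hence $\mu\in\cV(H)$ and $M(H)\ge\rho(0)=u^d$. The Blaschke--Santal\'o inequality finishes the proof. $\square$

The third lemma is purely geometric. In it we allow any $d\ge1$, any $\eta>0$, and any numbers $r_0>\dots>r_n>0$ and symmetric bodies $S_0,\dots,S_n$ satisfying (\ref{jump}). For $s\le t$, a \emph{chain from $t$ to $s$} is a finite, possibly empty, sequence of vectors $w_1,\dots,w_l$ with labels $k_i\in\{s,\dots,t\}$ such that
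\[
\Delta_i\vee r_t\ge r_{k_i}\quad\text{for all }i,\qquad\Delta_l\vee r_t\ge r_s .
\]
Its \emph{cost} is $\sum_ih_{S_{k_i}}(w_i)$. A chain from $t$ to $s$ followed by a chain from $s$ to $s'$ is a chain from $t$ to $s'$.

\begin{lemma}\label{chain}
There are symmetric compact convex sets $K_0,\dots,K_n$, with $K_0+\dots+K_k\subset S_k$ for each $k$, and a chain from $n$ to $0$ of cost at most $C_{d,\eta}\sum_k(r_k|K_k|)^{1/d}$.
\end{lemma}

\textbf{Proof.} Constants denoted by $C$ depend only on $d$ and $\eta$.

\emph{Step 1: there is a chain from $k+1$ to $k$ of cost at most $C(r_{k+1}|S_{k+1}|)^{1/d}$.}
By (\ref{jump}) there is $w$ with $h_{S_{k+1}}(w)=1$ and $h_{S_k}(w)\le r_{k+1}/(\eta r_k)$. There are also $v_1,\dots,v_{d-1}$ with
\[
h_{S_{k+1}}(v_i)\le1,\qquad|\det(v_1,\dots,v_{d-1},w)|\ge\frac{c}{|S_{k+1}|},\qquad c=d^{-d/2}\omega_d .
\]
To see this, note that the assertion is linearly invariant, so we may assume that the John ellipsoid of $S_{k+1}$ is the unit ball. Then $|w|\ge d^{-1/2}$, and we complete $w$ to an orthogonal basis by vectors of length $d^{-1/2}$.

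Let $\delta^d=r_{k+1}|S_{k+1}|/c$. Take the vectors $\delta v_i$ with label $k+1$, followed by $\delta(r_k/r_{k+1})w$ with label $k$. Their determinant is at least $r_k$ in absolute value, and the cost is at most $(d-1+1/\eta)\delta$.

If $d=1$ and $n\ge1$, the chain so obtained for $k=0$ is a single vector of length at least $r_0$. It is then also a chain from $n$ to $0$, and we take $K_1=S_1$ and $K_k=\{0\}$ otherwise. If $n=0$ the empty chain suffices. We now assume that $d\ge2$ and that the lemma holds in dimension $d-1$.

\emph{Step 2: let $s\le t$ and $2S_s\not\subset S_t$. Then there are symmetric compact convex sets $P_s,\dots,P_t$, with $P_s+\dots+P_k\subset2S_k$, and a chain from $t$ to $s$ of cost at most $C\sum_k(r_k|P_k|)^{1/d}$.}
We may assume $s<t$. Choose a unit vector $e$ with $h_{S_t}(e)<2h$, where $h=h_{S_s}(e)$, and choose $z\in S_s$ with $\langle z,e\rangle=h$. Put $S_k'=S_k\cap e^\perp$. Projecting onto $e^\perp$ along $z$ shows that
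\[
S_k\subset2S_s+3S_k',\qquad s\le k\le t .
\]
If $S_{k+1}'\subset\kappa S_k'$, then $\kappa\ge1$, and so $S_{k+1}\subset5\kappa S_k$. Hence the $S_k'$ satisfy (\ref{jump}) with $\eta/5$.

The induction hypothesis in $e^\perp$ provides sets $K_k'$ and a chain $(w_i',k_i)$ from $t$ to $s$ of cost at most $C\Sigma$, where
\[
\Sigma=\sum_{k=s}^t\sigma_k,\qquad\sigma_k=(r_k|K_k'|)^{1/(d-1)}
\]
and the volumes are $(d-1)$-dimensional. Since $s<t$ the cost is positive, so $\Sigma>0$. By the Hahn--Banach theorem there are $w_i\in w_i'+\R e$ with $h_{S_{k_i}}(w_i)=h_{S'_{k_i}}(w_i')$.

Let $\lambda=(\Sigma/h)^{1/d}$. Take $\lambda^{d-1}e$ with label $t$, followed by the vectors $w_i/\lambda$ with labels $k_i$. The determinants which contain the first vector reproduce those of the $w_i'$, so this is a chain from $t$ to $s$. Its cost is at most
\[
2h\lambda^{d-1}+C\Sigma/\lambda=(2+C)(h\Sigma^{d-1})^{1/d}.
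\]
The sets $P_k=K_k'+(\sigma_k/\Sigma)[-z,z]$ satisfy the required inclusions, and $r_k|P_k|=2h\sigma_k^d/\Sigma$. Therefore $\sum_k(r_k|P_k|)^{1/d}=(2h\Sigma^{d-1})^{1/d}$, which proves Step 2.

\emph{Step 3: conclusion.} Let $s_0=0$, and let $s_{i+1}$ be the first $k\le n$ with $2S_{s_i}\subset S_k$, as long as there is one. This cuts $\{0,\dots,n\}$ into blocks which begin at the $s_i$, and Step 2 applies to each block. We join the resulting chains by the chains from $s_i$ to $s_i-1$ given by Step 1.

Put $\widetilde P_k=P_k+S_k$ if $k$ begins a block, and $\widetilde P_k=P_k$ otherwise. The total cost is at most $C\sum_k(r_k|\widetilde P_k|)^{1/d}$. If $k$ lies in the block beginning at $s_i$, then
\[
\widetilde P_0+\dots+\widetilde P_k\subset3(S_{s_1}+\dots+S_{s_i})+3S_k\subset9S_k .
\]
So $K_k=\widetilde P_k/9$ has the stated properties. $\square$

\textbf{Proof of Theorem \ref{vector}.} \emph{Lower bound.} Fix $n\ge1$ and apply Lemma \ref{chain} to the bodies $S_k$ built from $H$. Since $r_n<r_0=1$, the final determinant of the chain $(w_i,k_i)$ is at least $1$. In particular the cost is positive. By Lemma \ref{peak}, applied to the sets $K_k/2$, the cost is at most $C_dM(H)^{1/d}$.

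The support function of $Z_t\cap(-Z_t)$ is the infimal convolution of those of $Z_t$ and $-Z_t$. Thus we can write $w_i=w_i'-w_i''$ with
\[
N_{r_{k_i}}(w_i')+N_{r_{k_i}}(w_i'')=h_{S_{k_i}}(w_i).
\]
Replace each $w_i$ by the two vectors $2w_i'$ and $2w_i''$, whose symmetric convex hull contains $w_i$. To order them, fix a determinant realizing $\Delta_i$. If it contains $w_i$, then substituting one of the two vectors for $w_i$ does not decrease its absolute value, and we put that vector first. Otherwise the order is arbitrary.

By multilinearity, the largest determinant of a family equals that of its symmetric convex hull. So at both new positions the largest determinant is at least the old $\Delta_i$. Since $\Delta_i\vee r_n\ge r_{k_i}$ and $N_t$ is nonincreasing in $t$, we obtain $\Gamma_{r_n}(H)\le2C_dM(H)^{1/d}$. Now let $n\to\infty$.

\emph{Upper bound.} Let $\mu\in\cV(H)$. Convolution replaces $\beta_\mu$ by a conditional expectation of it (see the proof of \cite[Lemma 3]{BC}), and therefore preserves $\cV(H)$. So it suffices to treat Gaussian convolutions. We may then assume that $\rho=p_\mu$ is smooth and positive, has a bounded gradient, and attains its maximum $M$ at a point $x_0$. From $\langle\beta_\mu,w\rangle_+\preceq\langle H,w\rangle_+$ we get
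\begin{equation}\label{test}
\int\langle\beta_\mu,w\rangle_+\,g\,d\mu\le tN_t(w)\qquad\text{if }0\le g\le1\text{ and }\int g\,d\mu\le t .
\end{equation}
We also get $\sup_x\partial_w\rho(x)\le M\lim_{\eps\downarrow0}N_\eps(w)$, and this limit is positive for $w\neq0$. Hence the open sets $\{w:\sup_x\partial_w\rho(x)<2MN_\eps(w)\}$, which increase as $\eps\downarrow0$, cover the unit sphere. By compactness and homogeneity there is $\eps>0$ such that
\begin{equation}\label{start}
\sup_x\partial_w\rho(x)\le2MN_\eps(w)\qquad\text{for all }w .
\end{equation}

Take $w_1,\dots,w_n$ with $\Delta_n\ge1$. Let the $\xi_j$ be independent and uniform on $[0,1]$, and put
\[
\lambda=(2/M)^{1/d},\qquad X_i=x_0-\lambda\sum_{j\le i}\xi_jw_j .
\]
If $\Delta_i>0$, then $X_i$ has a density $q_i\le M/(2\Delta_i)$. In particular $\E\rho(X_n)\le M/2$. Moreover
\[
\E\rho(X_{i-1})-\E\rho(X_i)=\lambda\,\E\int_0^{\xi_i}\partial_{w_i}\rho(X_{i-1}-\lambda sw_i)\,ds\le\lambda\,\E(\partial_{w_i}\rho)_+(X_i).
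\]
If $\Delta_i\ge\eps$, apply (\ref{test}) with $g=2\Delta_iq_i/M$ and $t=2\Delta_i$. It bounds the last expectation by $MN_{2\Delta_i}(w_i)\le MN_{\Delta_i}(w_i)$. If $\Delta_i<\eps$, use (\ref{start}). Summing over $i$ gives
\[
M/2\le2\lambda M\sum_iN_{\Delta_i\vee\eps}(w_i).
\]
Hence $1\le4\lambda\Gamma(H)$, which is the upper bound. $\square$

\begin{remark}
Let $e_1,\dots,e_d$ be the canonical basis. Listing the vectors $2^{-k/p_i}e_i$, $1\le i\le d$, for $k=n,n-1,\dots,0$ and $n$ large shows that $\Gamma(H)<\infty$ if $(H_i)_+\in L^{p_i,1}$, where $1<p_i<\infty$ and $\sum_i1/p_i=1$. The sequence $e_1,\dots,e_d$ shows that $\Gamma(H)<\infty$ if $H_1,\dots,H_{d-1}$ are bounded from above, even when $H_d$ is merely integrable.
\end{remark}

\section{Integration by parts formulas and extremal random variables}\label{variables}

Suppose that $IP(F,H)$ holds, and let $\mu$ be the law of $F$. Then $\mu\in\cS$ and $\beta_\mu(F)=\E(H\mid F)$. The weight is centered. Its law is not carried by a hyperplane, since a probability density cannot be constant along a direction. By Jensen's inequality, $\mu$ belongs to $\cS(|H|)$ and to $\cV(H)$. Theorem \ref{size} with $B=|H|+\eps$ now gives (\ref{endpoint}).

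\begin{theorem}\label{rv}
\textbf{A.} Let $B>0$ be integrable, let $F_+$ have law $\nu_+$, and let $H_+=\beta_{\nu_+}(F_+)$. Consider all $a\in\R^d$ and all pairs satisfying $IP(F,H)$ with $|H|$ distributed as $B$. For every $q\ge1$, each of the quantities
\[
\|\nabla Q_d(F-a)\|_q,\qquad\|\langle\nabla Q_d(F-a),H\rangle\|_q,\qquad\|p_F\|_\infty
\]
is largest for $(F,H,a)=(F_+,H_+,0)$. All these $F$ have bounded densities if and only if $\|B\|_{d,1}<\infty$, and the densities are then continuous.

\textbf{B.} Let $H$ be as in Theorem \ref{vector}. Every random vector which has a weight distributed as $H$ has a bounded density if and only if $\Gamma(H)<\infty$. The supremum of $\|p_F\|_\infty$ over these vectors is $M(H)$.
\end{theorem}

\textbf{Proof. A.} We recall Hardy's lemma: if $X\preceq Y$, then $\int X^*f\le\int Y^*f$ for every nonincreasing $f\ge0$. In particular $\|\beta_\mu\|_{d,1}\le\|B\|_{d,1}$. By Theorems \ref{main} and \ref{size}, only the second quantity remains to be treated. Let $X=|\nabla Q_d(F-a)|$ and $Y=|\nabla Q_d(F_+)|$. Theorem \ref{main} gives $X\preceq Y$. By the Hardy--Littlewood inequality and Hardy's lemma,
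\[
\int_0^t(X|H|)^*\le\int_0^tX^*B^*\le\int_0^tY^*B^* .
\]
Both $Y$ and $|H_+|$ are nonincreasing functions of $|F_+|$, and $H_+$ is parallel to $F_+$. So $Y^*B^*$ is the rearrangement of $|\langle\nabla Q_d(F_+),H_+\rangle|$, and the assertion follows.

\textbf{B.} Strassen's theorem \cite{Str} states that if $\E\Phi(Y)\le\E\Phi(H)$ for all convex $\Phi$, then the two laws have a coupling with $\E(H\mid Y)=Y$. Given $\mu\in\cV(H)$, apply it to $Y=\beta_\mu$. Draw $F$ from $\mu$, and then draw $H$ from its conditional law given $Y=\beta_\mu(F)$. This pair satisfies $IP(F,H)$. So the laws in question are exactly the elements of $\cV(H)$, and Theorem \ref{vector} applies.

If $\Gamma(H)=\infty$, choose such pairs $(F_n,H_n)$ with $\|p_{F_n}\|_\infty\ge4^n$, $n\ge1$, and mix their laws with probabilities $2^{-n}$. The resulting weight has the law of $H$, and the resulting density is unbounded. $\square$

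\section{Application to Wiener functionals}\label{wiener}

We use the notation of \cite{N} for the Malliavin derivative $D$, the divergence $\delta$ and the covariance matrix $\sigma_F$.

\begin{proposition}
Let $F^1,\dots,F^d\in\D^{1,2}$, with $\sigma_F$ almost surely invertible. Suppose that $u_i=\sum_j(\sigma_F^{-1})^{ij}DF^j$ is in the domain of $\delta$ for each $i$, and put $H_i=-\delta(u_i)$. Then
\[
\|p_F\|_\infty\le\min\Big(\frac{\|H\|_{d,1}^d}{d!\,\omega_d},\ 2\cdot4^d\,\Gamma(H)^d\Big),
\]
where $\|H\|_{d,1}$ is the Lorentz norm. If this norm is finite, then $p_F$ is continuous and $p_F(x)=-\E\langle\nabla Q_d(F-x),H\rangle$ for every $x$.
\end{proposition}

\textbf{Proof.} The chain rule gives $\partial_if(F)=\langle D(f(F)),u_i\rangle$, so $IP(F,H)$ holds by duality. The bounds are (\ref{endpoint}) and Theorem \ref{vector}. The last assertion is Theorem \ref{size}\,\textbf{C}. The rearrangement estimate in its proof applies to $|H|$ as well, so the expectation converges absolutely. $\square$

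The optimality statements of Section \ref{variables} refer to all pairs satisfying $IP(F,H)$. We do not claim that the extremal pairs arise from smooth nondegenerate Wiener functionals.

\end{document}
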